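# Determinants and irreducibility for parabolic induction from an arbitrary Levi subsuperalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oshima and Yamazaki computed the contravariant determinant of a parabolic Verma module over a finite-dimensional contragredient Lie superalgebra, assuming that the Levi subalgebra is purely even. They raised the problem of removing this assumption. We prove a determinant formula for every symmetrizable contragredient Lie superalgebra, every standard parabolic subalgebra and every inducing module in category $\mathcal O$. In finite and affine type we deduce an irreducibility criterion for induction from an arbitrary simple module. For $\mathfrak{gl}(m|n)$ we make the criterion purely combinatorial, with no characters or Kazhdan–Lusztig polynomials.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb C$. Modules are $\mathbb Z/2$-graded, and characters ignore parity. The symbol $\doteq$ means equality up to a nonzero constant factor.

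Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a contragredient Lie superalgebra with symmetrizable Cartan matrix, as in [GK, §1.1]. It may be infinite-dimensional. The set $\Pi$ of simple roots is linearly independent, and $\mathfrak h^*$ carries a nondegenerate form $(\,,)$. Fix $\rho$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi$. Let $\sigma$ be the anti-involution of $U(\mathfrak g)$ that fixes $\mathfrak h$ and exchanges the positive and negative Chevalley generators.

Write $M(\nu)$ for the Verma module, and put $K(\eta)=\dim U(\mathfrak n^-)^{-\eta}$. For a positive root $\alpha$ of parity $|\alpha|$ and an integer $r\ge1$, put
$$\phi_{\alpha,r}(\nu)=(\nu+\rho,\alpha)-\tfrac r2(\alpha,\alpha),\qquad m_{\alpha,r}=(-1)^{(r-1)|\alpha|}\dim\mathfrak g^\alpha .$$

Let $I\subset\Pi$ be **any** subset, and put $Q_I^+=\mathbb Z_{\ge0}I$. It defines a decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ and a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$. The roots of $\mathfrak u$ form the set $\Delta_{\mathfrak u}=\Delta^+\setminus Q_I^+$. For an $\mathfrak l$-module $V$, let
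$$M_{\mathfrak p}(V)=U(\mathfrak g)\otimes_{U(\mathfrak p)}V=U(\mathfrak u^-)\otimes V .$$

Each $z$ in $\mathfrak z=\{z\in\mathfrak h^*:(z,I)=0\}$ is a character of $\mathfrak l$. We write $V_z$ for the space $V$ with the action twisted by $z$. Fix $\zeta\in\mathfrak z$ with $(\zeta,\alpha)=1$ for all $\alpha\in\Pi\setminus I$, and let $h_\zeta\in\mathfrak h$ be the corresponding element.

Let $\mathcal O_{\mathfrak l}$ be the category of weight $\mathfrak l$-modules with finite-dimensional weight spaces, whose weights lie in finitely many cones $\lambda-Q_I^+$. Its Verma and simple modules are $M_{\mathfrak l}(\nu)$ and $L_{\mathfrak l}(\nu)$. For $V\in\mathcal O_{\mathfrak l}$, define integers $a_\nu(V)$ by the possibly infinite expansion
$$\operatorname{ch}V=\sum_\nu a_\nu(V)\operatorname{ch}M_{\mathfrak l}(\nu).$$

Let $\operatorname{pr}:U(\mathfrak g)\to U(\mathfrak l)$ be the projection along $\mathfrak u^-U(\mathfrak g)+U(\mathfrak g)\mathfrak u$. Fix a weight basis $\{y_i\}$ of $U(\mathfrak u^-)$. For $V\in\mathcal O_{\mathfrak l}$, define an operator on $U(\mathfrak u^-)\otimes V$ by
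$$S_V(y\otimes v)=\sum_i y_i\otimes\operatorname{pr}(\sigma(y_i)y)\,v .$$
It preserves the weight spaces, which are finite-dimensional. Put
$$D_V(z;\mu)=\det\bigl(S_{V_z}\text{ on the weight space of weight }\mu+z\bigr).$$
This is a polynomial in $z\in\mathfrak z$.

A contravariant form on $V$ induces a contravariant form on $M_{\mathfrak p}(V)$, namely
$$\langle y\otimes v,\;y'\otimes v'\rangle=\langle v,\operatorname{pr}(\sigma(y)y')v'\rangle. \tag{1}$$
So for simple $V$, the polynomial $D_V(z;\mu)$ is the Gram determinant of $M_{\mathfrak p}(V_z)^{\mu+z}$, in the basis built from the $y_i$ and an orthonormal weight basis of $V$. This is the determinant studied in [J] and [OY].

### 1.2 Previous results

For Verma modules the determinant is due to Shapovalov, Jantzen, Kac–Kazhdan [KK] and Kac [K2]. Jantzen [J] treated semisimple Lie algebras with $\dim V<\infty$. The most general parabolic formulas I know for superalgebras are the first two rows below. Neither contains the other.

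| | $\mathfrak g$ | $\mathfrak l$ | $V$ |
|---|---|---|---|
| Gorelik–Kac [GK, Thm. 1.2.8] | symmetrizable | arbitrary | one-dimensional |
| Oshima–Yamazaki [OY, Thm. 1] | finite-dimensional | purely even | finite-dimensional simple |
| Theorem A below | symmetrizable | arbitrary | any object of $\mathcal O_{\mathfrak l}$ |

Other special families are treated in [KM] and [M2].

Irreducibility criteria for finite-dimensional $V$ and even $\mathfrak l$ appear in [J], [XZ] and [OY]. For arbitrary simple $V$, Chen and Mazorchuk [CM] treat Kac modules, where $\mathfrak l=\mathfrak g_{\bar0}$. Mazorchuk and Stroppel [MS] treat Lie algebras of type A. They formulate their criterion for trivial central character and indicate how to extend it.

### 1.3 Results in general type

**Theorem A.** For every $V\in\mathcal O_{\mathfrak l}$ and every $\mu\in\mathfrak h^*$, as functions of $z\in\mathfrak z$,
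$$\boxed{\,D_V(z;\mu)\doteq\prod_{\nu}\ \prod_{\alpha\in\Delta_{\mathfrak u}}\ \prod_{r\ge1}\phi_{\alpha,r}(\nu+z)^{\,a_\nu(V)\,m_{\alpha,r}\,K(\nu-r\alpha-\mu)}\,}\tag{2}$$

Only finitely many exponents are nonzero, and some may be negative. The module $V$ may be atypical, infinite-dimensional or reducible.

**Corollary B.** Let $V=L_{\mathfrak l}(\lambda)$, and put
$$J(V)=\sum_\nu a_\nu(V)\sum_{\substack{\alpha\in\Delta_{\mathfrak u},\ r\ge1\\ \phi_{\alpha,r}(\nu)=0}}m_{\alpha,r}\,e^{\nu-r\alpha}.$$

1. The Jantzen filtration $(M^j)$ of $M_{\mathfrak p}(V)$ in the direction $\zeta$ satisfies $\sum_{j\ge1}\operatorname{ch}M^j=J(V)\operatorname{ch}M(0)$.
2. $M_{\mathfrak p}(V)$ is simple if and only if $J(V)=0$.
3. If $\dim\mathfrak g<\infty$, it suffices to check the coefficients of $J(V)$ at the finitely many weights $w(\lambda-\gamma+\rho_{\bar0})-\rho_{\bar0}$. Here $w$ lies in the Weyl group, $\rho_{\bar 0}$ is the Weyl vector of $\mathfrak g_{\bar0}$, and $\gamma$ is a sum of distinct positive odd roots.

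The next theorem extends this criterion to all simple modules, including those with no weight decomposition.

**Theorem C.** Assume that $\operatorname{ad}h_\zeta$ has finite-dimensional eigenspaces and that $\mathfrak l_{\bar0}$ is reductive. Let $V$ be any simple $\mathfrak l$-module. There is a weight $\lambda$ with $\operatorname{Ann}V=\operatorname{Ann}L_{\mathfrak l}(\lambda)$. For every such $\lambda$, the module $M_{\mathfrak p}(V)$ is simple if and only if $M_{\mathfrak p}(L_{\mathfrak l}(\lambda))$ is simple.

The hypothesis holds when $\dim\mathfrak g<\infty$, and also when $\mathfrak g$ is affine and $I\ne\Pi$. The existence of $\lambda$ is essentially Musson's theorem [M1]. The new assertion is the last one.

### 1.4 Explicit criteria for $\mathfrak{gl}(m|n)$

Choose an ordered homogeneous basis of $\mathbb C^{m|n}$, with sign $\kappa_i=+$ for even vectors and $\kappa_i=-$ for odd vectors. The positive roots are $\delta_i-\delta_j$ for $i<j$, where $(\delta_i,\delta_j)=\kappa_i\delta_{ij}$. Encode a weight $\lambda$ by the *word*
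$$x=x_1^{\kappa_1}\cdots x_{m+n}^{\kappa_{m+n}},\qquad x_i=(\lambda+\rho,\delta_i).$$
Each *letter* $a^\pm$ thus has a *value* $a\in\mathbb C$ and a sign. The diagonal blocks of $\mathfrak l$ cut $x$ into consecutive subwords $x^{(1)},\dots,x^{(k)}$. For a coset $C\in\mathbb C/\mathbb Z$, let $x_C$ be the subword of letters with value in $C$. For complex numbers, $a<b$ means $b-a\in\mathbb Z_{>0}$.

Let $x$ be a word with integer values, and let $i\in\mathbb Z$. Regard $(i+1)^+$ and $i^-$ as opening brackets, and regard $i^+$ and $(i+1)^-$ as closing brackets. Match the brackets in the usual way. Let $\varepsilon_i(x)$ be the number of unmatched opening brackets, and $\varphi_i(x)$ the number of unmatched closing brackets.

To *switch* a bracket means to change its value from $i$ to $i+1$ or from $i+1$ to $i$, keeping its sign. If $\varepsilon_i(x)=0$ or $\varphi_i(x)=0$, let $s_ix$ be the word obtained by switching all unmatched brackets.

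**The sorting test.** Let $x,y$ be integer words. Choose integers $A<B$ such that all their values lie strictly between $A$ and $B$.

1. Start with the word $x$ and the list $(\ell_A,\dots,\ell_B)=(A,\dots,B)$.
2. While some $i$ satisfies $\ell_i<\ell_{i+1}$ and $\varepsilon_i(\text{current word})=0$, interchange $\ell_i$ and $\ell_{i+1}$, and apply $s_i$ to the word.
3. Let $N_\varepsilon(x)$ be the set of pairs $a<b$ such that $b$ precedes $a$ in the final list.
4. Define $N_\varphi(y)$ in the same way, using $y$ and $\varphi_i$.

The pair $(x,y)$ *passes* if $N_\varepsilon(x)\cup N_\varphi(y)$ contains every pair $A\le a<b\le B$. Each sorting takes at most $\binom{B-A+1}{2}$ moves.

**Theorem D.** The outcome of the test does not depend on any choices. For every parabolic subalgebra of $\mathfrak{gl}(m|n)$ and every $\lambda\in\mathfrak h^*$, the module $M_{\mathfrak p}(L_{\mathfrak l}(\lambda))$ is simple if and only if $(x^{(p)}_C,x^{(q)}_C)$ passes the test for all $p<q$ and all cosets $C$. Here the two words are first made integral by adding the same constant to all their values.

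By Theorem C, this decides irreducibility for every simple inducing module in terms of its annihilator.

For finite-dimensional $V$ there is a closed form. Order the basis so that $+$ precedes $-$ within each block. This does not change $\mathfrak p$. Then $L_{\mathfrak l}(\lambda)$ is finite-dimensional exactly when each $x^{(p)}$ is *dominant*: the values of its $+$ letters strictly decrease, and those of its $-$ letters strictly increase.

For any word, put
$$\operatorname{wt}_a(x)=\#\{\text{letters }a^+\}-\#\{\text{letters }a^-\}.$$
Call $c$ a *cross* of a dominant word if both $c^+$ and $c^-$ occur, and a *hole* if neither occurs. Call a pair $a<b$ *critical* for $x$ if $\operatorname{wt}_a(x)=\operatorname{wt}_b(x)=0$ and there are a cross $c$ and a hole $d$ with $a\le c<d\le b$.

**Theorem E.** Suppose $\dim L_{\mathfrak l}(\lambda)<\infty$. Then $M_{\mathfrak p}(L_{\mathfrak l}(\lambda))$ is reducible if and only if there are $p<q$ and $a<b$ satisfying both of the following conditions:

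- $\operatorname{wt}_a(x^{(p)})<\operatorname{wt}_b(x^{(p)})$, or $(a,b)$ is critical for $x^{(p)}$;
- $\operatorname{wt}_a(x^{(q)})>\operatorname{wt}_b(x^{(q)})$, or $(a,b)$ is critical for $x^{(q)}$.

**Example.** Take $\mathfrak l=\mathfrak{gl}(1|1)\oplus\mathfrak{gl}(1)\subset\mathfrak{gl}(2|1)$, with $x^{(1)}=1^-1^+$ and $x^{(2)}=1^+$. With $A=0$ and $B=2$, the two sortings end in the lists $(0,2,1)$ and $(1,2,0)$. Their inversions cover all three pairs, so the induced module is simple.

However, $(\lambda+\rho,\alpha)=0$ for the isotropic root $\alpha=\delta_1-\delta_3\in\Delta_{\mathfrak u}$. For even $\mathfrak l$, such a root always forces reducibility [OY, §4]. So the criteria of [OY] do not carry over unchanged.

## 2. The determinant formula

The only external input is the Verma case [KK], [K2], in the form given by [GK, Thm. 1.2.8] with $I=\varnothing$. It states that the Gram determinant of $M(\nu)^{\nu-\eta}$, in a fixed basis of $U(\mathfrak n^-)^{-\eta}$, is
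$$\operatorname{Sh}_\eta(\nu)\doteq\prod_{\alpha\in\Delta^+}\prod_{r\ge1}\phi_{\alpha,r}(\nu)^{m_{\alpha,r}K(\eta-r\alpha)}.\tag{3}$$

The idea is that $S_V$ is defined without a form on $V$ and is natural in $V$. Its determinant is therefore multiplicative in exact sequences.

### Proof of Theorem A

Fix $\mu$. Write $D(V)$ for the left side of (2) and $R(V)$ for the right side. The orthogonal complement of $\mathfrak z$ is $\mathbb CI$, which contains no element of $\Delta_{\mathfrak u}$. Hence each factor $\phi_{\alpha,r}(\nu+z)$ in (2) is a nonconstant affine function of $z$. In particular, $R(V)$ is a nonzero rational function on $\mathfrak z$.

**Step 1: Verma modules.** Let $P_\eta(\nu)$ be the determinant of $S_{M_{\mathfrak l}(\nu)}$ in weight $\nu-\eta$. It is a polynomial in $\nu\in\mathfrak h^*$. We have
$$M_{\mathfrak p}(M_{\mathfrak l}(\nu))=M(\nu),\qquad M_{\mathfrak l}(\nu)=\bigoplus_{\xi\in Q_I^+}M(\nu)^{\nu-\xi}.$$
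By (1), the Gram matrix of $M(\nu)$ in a product basis is $(1\otimes G)\,S_{M_{\mathfrak l}(\nu)}$, where $G$ is the Gram matrix of $M_{\mathfrak l}(\nu)$. Put $K_{\mathfrak u}(\eta)=\dim U(\mathfrak u^-)^{-\eta}$. Taking determinants gives
$$\operatorname{Sh}_\eta(\nu)\doteq P_\eta(\nu)\prod_{\xi\in Q_I^+}\operatorname{Sh}_\xi(\nu)^{K_{\mathfrak u}(\eta-\xi)}.$$

By (3), only roots $\alpha\in Q_I^+$ contribute to the last product. The total exponent of $\phi_{\alpha,r}$ in it is
$$m_{\alpha,r}\sum_{\xi\in Q_I^+}K(\xi-r\alpha)K_{\mathfrak u}(\eta-\xi)=m_{\alpha,r}K(\eta-r\alpha),$$
by the PBW theorem. This is also its exponent in $\operatorname{Sh}_\eta$. Cancelling these factors, we get
$$P_\eta\doteq\prod_{\alpha\in\Delta_{\mathfrak u}}\prod_{r\ge1}\phi_{\alpha,r}^{\,m_{\alpha,r}K(\eta-r\alpha)}$$
as rational functions on $\mathfrak h^*$.

No remaining factor vanishes identically on $\nu+\mathfrak z$. So we may restrict the identity to this subspace, for every $\nu$. Since $M_{\mathfrak l}(\nu)_z=M_{\mathfrak l}(\nu+z)$, we obtain
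$$D(M_{\mathfrak l}(\nu))=P_{\nu-\mu}(\nu+z)\doteq R(M_{\mathfrak l}(\nu)).$$

**Step 2: multiplicativity.** Let $0\to V'\to V\to V''\to0$ be exact in $\mathcal O_{\mathfrak l}$. The matrix entries $\operatorname{pr}(\sigma(y_i)y_j)$ lie in $U(\mathfrak l)$. Hence $S_{V_z}$ preserves $U(\mathfrak u^-)\otimes V'$, restricts there to $S_{V'_z}$, and induces $S_{V''_z}$ on the quotient. Therefore $D(V)=D(V')D(V'')$.

The coefficients $a_\nu$ are additive, so also $R(V)=R(V')R(V'')$. If $V$ has no weight $\ge\mu$, then $D(V)=R(V)=1$.

**Step 3: induction.** Every $V\in\mathcal O_{\mathfrak l}$ has a finite filtration in which each factor either is some $L_{\mathfrak l}(\nu)$ with $\nu\ge\mu$, or has no weight $\ge\mu$. To see this, induct on $\sum_{\nu\ge\mu}\dim V^\nu$, using the simple quotient of the submodule generated by a vector of maximal weight $\ge\mu$.

By Step 2, it therefore suffices to treat $L_{\mathfrak l}(\nu)$ with $\nu\ge\mu$. We induct on the height of $\nu-\mu$. In such a filtration of $M_{\mathfrak l}(\nu)$, the module $L_{\mathfrak l}(\nu)$ occurs once. The other contributing factors are modules $L_{\mathfrak l}(\nu_j)$ with $\mu\le\nu_j<\nu$. Steps 1 and 2 give
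$$D(L_{\mathfrak l}(\nu))\prod_jD(L_{\mathfrak l}(\nu_j))\doteq R(L_{\mathfrak l}(\nu))\prod_jR(L_{\mathfrak l}(\nu_j)).$$
By induction, the two products over $j$ are nonzero and proportional. Cancelling them finishes the proof. ∎

### Proof of Corollary B

Jantzen's lemma [J, Lemma 3] says that $\sum_{j\ge1}\dim(M^j)^\mu$ is the order of vanishing of $D_V(t\zeta;\mu)$ at $t=0$. For $\alpha\in\Delta_{\mathfrak u}$ we have
$$\phi_{\alpha,r}(\nu+t\zeta)=\phi_{\alpha,r}(\nu)+t(\zeta,\alpha),\qquad(\zeta,\alpha)>0.$$
This factor has order $1$ if $\phi_{\alpha,r}(\nu)=0$, and order $0$ otherwise. Part 1 now follows from (2). Part 2 follows because $M^1$, the radical of the form, is the maximal proper submodule.

For part 3, suppose $M^1\neq0$, and let $\mu$ be a maximal weight of $M^1$. By part 1, the coefficient of $e^\mu$ in $J(V)$ is positive. A vector of weight $\mu$ in $M^1$ is singular for $\mathfrak g_{\bar0}$. The module $M_{\mathfrak p}(V)$ is a quotient of $M(\lambda)$, which has a finite filtration by $\mathfrak g_{\bar0}$-Verma modules of highest weights $\lambda-\gamma$. Comparing central characters of $\mathfrak g_{\bar 0}$ shows that $\mu$ has the stated form. ∎

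### Recovering the earlier formulas

Suppose that $\dim\mathfrak g<\infty$ and
$$\operatorname{ch}V=\sum_{w\in W_{\mathfrak l}}\det(w)\operatorname{ch}M_{\mathfrak l}(w\cdot\lambda).$$
This holds in the setting of [OY]. By [K1], it also holds for typical finite-dimensional simple $V$ when $\mathfrak l$ has odd roots. Put $\chi^{\mathfrak p}(\nu)=\sum_w\det(w)\operatorname{ch}M(w\cdot\nu)$.

The group $W_{\mathfrak l}$ permutes $\Delta_{\mathfrak u}$, and $\phi_{w\alpha,r}(w\cdot\lambda+z)=\phi_{\alpha,r}(\lambda+z)$. So (2) becomes
$$D_V(z;\mu)\doteq\prod_{\alpha\in\Delta_{\mathfrak u}}\prod_{r\ge1}\phi_{\alpha,r}(\lambda+z)^{m_{\alpha,r}\,\chi^{\mathfrak p}(\lambda-r\alpha)_\mu}.$$
For odd non-isotropic $\alpha$, the factors indexed by $(\alpha,2r)$ and $(2\alpha,r)$ cancel up to a constant. For isotropic $\alpha$, the factor does not depend on $r$, and its exponents add up to $\sum_r(-1)^{r-1}\chi^{\mathfrak p}(\lambda-r\alpha)_\mu$. What remains is the product $D_1D_2D_3$ of [OY].

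For trivial $V$, formula (2) is the formula of [GK]. To match the linear factors, use the Casimir relation $2(\rho,\xi)=(\xi,\xi)$, which holds whenever $a_{-\xi}(V)\ne0$.

## 3. Proof of Theorem C

Put $U=U(\mathfrak l)$, $U_0=U(\mathfrak l_{\bar0})$ and $P=\operatorname{Ann}_UV$. We have $U\cong U_0\otimes\Lambda\mathfrak l_{\bar1}$, compatibly with left multiplication by $U_0$ and with the adjoint action of $\mathfrak l_{\bar 0}$.

**Step 1: existence of $\lambda$.** We include the argument, which follows [M1], because $\mathfrak l$ need not be simple.

The module $V$ is finitely generated over $U_0$, so one of its parity components has a simple $U_0$-quotient $W$. By Duflo's theorem [D], the ideal $\mathfrak q=\operatorname{Ann}W$ is also the annihilator of a simple highest weight $U_0$-module $W'$.

Since $U$ is free over $U_0$, the modules $\operatorname{Hom}_{U_0}(U,W)$ and $N=\operatorname{Hom}_{U_0}(U,W')$ have the same annihilator
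$$\mathfrak a=\{u\in U:Uu\subset\mathfrak qU\}.$$
The first module contains $V$, so $\mathfrak a\subset P$.

Over $U_0$ we have $N\cong(\Lambda\mathfrak l_{\bar1})^*\otimes W'$, which has finite length. So $N$ has a finite composition series over $U$, with factors $L_{\mathfrak l}(\lambda_j)$. A product of their annihilators $P_j$ lies in $\mathfrak a\subset P$. As $V$ is simple, $P_j\subset P$ for some $j$.

Right multiplication on $U/\mathfrak qU$ embeds $U/\mathfrak a$ in a matrix algebra over $U_0/\mathfrak q$. Also $P\cap U_0\subset\mathfrak q$. The Gelfand–Kirillov dimensions therefore satisfy
$$\operatorname{GKdim}U/P_j\le\operatorname{GKdim}U/\mathfrak a\le\operatorname{GKdim}U_0/\mathfrak q\le\operatorname{GKdim}U/P.$$
The algebra $U/P_j$ is prime and Noetherian, of finite Gelfand–Kirillov dimension. Every proper quotient of such an algebra has strictly smaller dimension [KL, Prop. 3.15]. Hence $P=P_j$.

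**Step 2: simplicity as injectivity.** Grade $U(\mathfrak g)$ by $\operatorname{ad}h_\zeta$. For $k\ge1$, the spaces $F=U(\mathfrak u^-)_{-k}$ and $F'=U(\mathfrak u)_k$ are finite-dimensional. Define
$$T_k:F\otimes V\to\operatorname{Hom}(F',V),\qquad T_k(y\otimes v)(x)=\operatorname{pr}(xy)v.$$

The element $h_\zeta$ is central in $\mathfrak l$, and by Step 1 it acts on $V$ by a scalar. So all submodules of $M_{\mathfrak p}(V)$ are graded. Since $V$ is simple, a submodule is proper exactly when its degree zero part vanishes. By PBW, the submodule generated by $w\in F\otimes V$ has degree zero part $UF'w$. Thus $M_{\mathfrak p}(V)$ is simple if and only if every $T_k$ is injective.

**Step 3: injectivity depends only on $P$.** The $\mathfrak l_{\bar0}$-modules $F$ and $(F')^*$ are finite-dimensional weight modules with the same character, so they are isomorphic. Fix an isomorphism. Since $\operatorname{pr}$ is $\mathfrak l_{\bar0}$-equivariant, $T_k$ becomes the action on $F\otimes V$ of an element
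$$\mathbf T\in\mathcal A=(\operatorname{End}F\otimes U)^{\mathfrak l_{\bar0}}$$
that does not depend on $V$. Here we use the ordinary tensor product of algebras.

Let $Z$ be the centre of $U_0$. By Kostant's theorem [Ko], $U_0\cong Z\otimes H$, where each simple $\mathfrak l_{\bar0}$-module has finite multiplicity in $H$. Hence $\mathcal A$ is a finitely generated left $Z$-module. The module $L_{\mathfrak l}(\lambda_j)$ has finite length over $U_0$, so $P\cap Z$ has finite codimension in $Z$. It follows that the image of $\mathcal A$ in $\operatorname{End}F\otimes U/P$ is finite-dimensional.

The image of $\mathbf T$ therefore has a minimal polynomial $f$, which depends only on $P$ and $k$. The algebra $\operatorname{End}F\otimes U/P$ acts faithfully on $F\otimes V$, so $f$ is also the minimal polynomial of $T_k$. Thus $T_k$ is injective if and only if $f(0)\ne0$. This condition is the same for all simple modules with annihilator $P$. ∎

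## 4. The general linear superalgebra

### 4.1 Operators on words

A word $x$ determines a Verma module $M(x)$ and a simple module $L(x)$ for the general linear superalgebra with the sign pattern of $x$. If $\operatorname{ch}L(x)=\sum_yc_y\operatorname{ch}M(y)$, define the formal sum of words
$$[x]=\sum_yc_y\,y .$$
Changing $\rho$ amounts to twisting by a one-dimensional module, so it does not change $[x]$. For the same reason, $x\mapsto[x]$ commutes with adding a constant to all values. By unitriangularity, the sums $[x]$ are linearly independent.

We use the tensor space model of Brundan [B]. For $a-b\in\mathbb Z$, define
$$E_{ab}\,c^+=\delta_{bc}\,a^+,\qquad E_{ab}\,c^-=(-1)^{a-b-1}\delta_{ac}\,b^- .$$
Extend these operators to words by the Leibniz rule without signs, and then to infinite formal sums of words with a fixed sign pattern. They satisfy
$$[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb},$$
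and $E_{aa}$ multiplies a word by its $\operatorname{wt}_a$. Put $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$.

For $a\ne b$, the operators $E_{ab}$ and $E_{ba}$ are nilpotent and generate a locally finite action of $\mathfrak{sl}_2$. Let $t$ be the transposition $(a\,b)$. The operator
$$\tau_{ab}=\exp(E_{ab})\exp(-E_{ba})\exp(E_{ab})$$
acts on each word, up to sign, by applying $t$ to its values. It conjugates $E_{cd}$ to $\pm E_{t(c)t(d)}$.

We need three known facts.

**(L) Linkage.** Every word in $[x]$ has the same function $\operatorname{wt}$ as $x$. Indeed, the central character determines all the sums $\sum_i\kappa_ix_i^r$ [CW, §2.2].

**(K) Translation functors** (Kujawa's main theorem [Ku, §2], valid for every sign pattern). Let $x$ be an integer word. Then $e_i[x]$ is a finite sum of terms $[y]$ with nonnegative integer coefficients. It vanishes exactly when $\varepsilon_i(x)=0$. Otherwise it involves $[y]$, where $y$ is obtained by switching the leftmost unmatched opening bracket. The same holds for $f_i$, with $\varphi_i$ and the rightmost unmatched closing bracket.

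In Kujawa's formulation, $e_i$ and $f_i$ are induced by exact translation functors, and the indicated $L(y)$ is the socle of the translated module.

**(S) Non-integral reflections** [CMW], [GS]. Suppose $x'$ is obtained from $x$ by interchanging two adjacent letters whose values do not differ by an integer. Then $[x']$ is obtained from $[x]$ by interchanging these two positions in every word.

For equal signs, (S) is the character formula for the Enright equivalence attached to a non-integral simple root. For opposite signs, the odd reflection is typical on the whole root lattice coset of the highest weight. It therefore identifies the corresponding Verma modules, simple modules and decomposition matrices.

### 4.2 The sum formula splits

**Proposition 1.** The module $M_{\mathfrak p}(L_{\mathfrak l}(\lambda))$ is simple if and only if, for all $p<q$ and all $a<b$,
$$E_{ab}[x^{(p)}]=0\quad\text{or}\quad E_{ba}[x^{(q)}]=0 .$$

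*Proof.* Put $V=L_{\mathfrak l}(\lambda)$, and identify $e^\nu$ with the word of $\nu$. Then $\sum_\nu a_\nu(V)e^\nu$ is the concatenation $[x^{(1)}]\cdots[x^{(k)}]$.

Let $\nu$ have word $y$, and let $\alpha=\delta_i-\delta_j$ with $i<j$. Then
$$\phi_{\alpha,r}(\nu)=y_i-y_j-\tfrac r2(\kappa_i+\kappa_j).$$
Subtracting $r\alpha$ from $\nu$ replaces $(y_i,y_j)$ by $(y_i-r\kappa_i,\;y_j+r\kappa_j)$. So the terms of $J(V)$ arise from the following substitutions in positions $i,j$, where $r=b-a>0$:
$$b^+a^+\mapsto a^+b^+,\qquad a^-b^-\mapsto b^-a^-,$$
$$b^+b^-\mapsto(-1)^{r-1}a^+a^-,\qquad a^-a^+\mapsto(-1)^{r-1}b^-b^+ .$$
These are exactly the nonzero results of applying $E_{ab}$ in position $i$ and $E_{ba}$ in position $j$. Summing over positions in different blocks gives
$$J(V)=\sum_{p<q}\ \sum_{a<b}\ [x^{(1)}]\cdots\bigl(E_{ab}[x^{(p)}]\bigr)\cdots\bigl(E_{ba}[x^{(q)}]\bigr)\cdots[x^{(k)}].$$

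The summand indexed by $(p,q,a,b)$ changes $\operatorname{wt}$ precisely in blocks $p$ and $q$, and precisely at the values $a$ and $b$. By (L), different summands have disjoint supports. So $J(V)=0$ if and only if every summand vanishes. A concatenation of nonzero formal sums is nonzero, and Corollary B completes the proof. ∎

**Lemma 2.** Let $a\ne b$ lie in a coset $C$. Then $E_{ab}[x]=0$ if and only if $E_{ab}[x_C]=0$.

*Proof.* Permuting positions commutes with $E_{ab}$. By (S), we may therefore assume that $x=x_Cx'$, where $x'$ has no value in $C$. Each $E_{cd}$ kills $[x']$ if $c\in C$, and kills $[x_C]$ otherwise. By Proposition 1, the module induced from $L(x_C)\boxtimes L(x')$ is simple. Hence $[x]=[x_C][x']$, and so $E_{ab}[x]=(E_{ab}[x_C])[x']$. ∎

By Lemma 2, it suffices to consider integer words from now on.

### 4.3 Proof of Theorem D

Fact (K) decides whether $E_{ab}[x]=0$ when $|a-b|=1$. We reach the other pairs by reflections. The next lemma is a version, at the level of characters, of a standard fact about $\mathfrak{sl}_2$-categorifications [CR].

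**Lemma 3.** Suppose that $\varepsilon_i(x)=0$ or $\varphi_i(x)=0$, and let $t=(i\ \,i{+}1)$. Then
$$E_{cd}[s_ix]=0\iff E_{t(c)t(d)}[x]=0 .$$

*Proof.* It suffices to show that $\tau_{i,i+1}[x]\doteq[s_ix]$. We treat the case $\varepsilon_i(x)=0$, since the other case is symmetric.

By (K) and (L), $[x]$ is a highest weight vector for $\mathfrak{sl}_2$, of weight $r=\varphi_i(x)$. Hence $\tau_{i,i+1}[x]\doteq f_i^r[x]$ and $e_i^rf_i^r[x]=(r!)^2[x]$.

By (K), we have $f_i^r[x]=\sum_yc_y[y]$ with all $c_y\ge0$ and $c_{s_ix}>0$. Each $e_i^r[y]$ is again a nonnegative combination of simple classes. So $e_i^r[y]$ is a multiple of $[x]$ whenever $c_y>0$. But $e_i^r$ is injective on the $\mathfrak{sl}_2$-weight space of weight $-r$. Therefore only one $y$ occurs, and it is $s_ix$. ∎

Fix $x,y,A,B$ as in the test. Put
$$\Phi=\{(a,b):A\le a<b\le B\},$$
$$X=\{(a,b)\in\Phi:E_{ab}[x]=0\},\qquad Y=\{(a,b)\in\Phi:E_{ba}[y]=0\}.$$

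**Step 1: reduction to $\Phi$.** We claim that the condition

$$E_{ab}[x]=0\ \text{ or }\ E_{ba}[y]=0\qquad\text{for all integers }a<b \tag{4}$$

is equivalent to $X\cup Y=\Phi$.

By (K), the operators $e_i$ and $f_i$ kill $[x]$ and $[y]$ when $i<A$ or $i\ge B$. So does every $E_{cd}$ for which $c\neq d$ are both $\le A$ or both $\ge B$. Such pairs satisfy (4).

For any other pair $a<b$, put $a'=\max(a,A)$ and $b'=\min(b,B)$. Then $(a',b')\in\Phi$. Taking commutators with the operators just listed shows that $E_{ab}[x]=0$ if and only if $E_{a'b'}[x]=0$. The same argument applies to $E_{ba}[y]$. This proves the claim.

**Step 2: passing to inversion sets.** Call a subset of $\Phi$ *closed* if it is a transitive relation, and *coclosed* if its complement is closed. The subsets that are both closed and coclosed are exactly the inversion sets of orderings of $\{A,\dots,B\}$. The commutation relations show that $X$ and $Y$ are closed.

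We use a standard fact about the weak order on permutations: the transitive closure of a coclosed set $\Gamma$ is coclosed. To prove it, let $a=c_0<\dots<c_s=b$ be a chain with consecutive pairs in $\Gamma$, and let $a<c<b$. Either $c$ is some $c_j$, or $c_j<c<c_{j+1}$ and one of $(c_j,c)$, $(c,c_{j+1})$ lies in $\Gamma$. In both cases $(a,c)$ or $(c,b)$ lies in the closure, as required.

Let $X^\circ$ be the union of all coclosed subsets of $X$. It is coclosed. Its transitive closure is coclosed and lies in $X$, so $X^\circ$ is also closed. Define $Y^\circ$ in the same way. We claim that
$$X\cup Y=\Phi\iff X^\circ\cup Y^\circ=\Phi. \tag{5}$$
Suppose $X\cup Y=\Phi$. Then $\Phi\setminus Y$ is a coclosed subset of $X$, so it lies in $X^\circ$. Hence $\Phi\setminus X^\circ$ is a coclosed subset of $Y$, so it lies in $Y^\circ$. The converse is clear.

**Step 3: sorting computes $X^\circ$ and $Y^\circ$.** Let $x'$ be the current word and $\ell$ the current list. By Lemma 3 and induction on the number of moves,
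$$E_{cd}[x']=0\iff E_{\ell_c\ell_d}[x]=0\qquad(A\le c,d\le B).$$
By (K), a move at $i$ is therefore allowed exactly when $(\ell_i,\ell_{i+1})\in X$. The move adds just this pair to the inversion set of the list. So $N_\varepsilon(x)$ is a coclosed subset of $X$, and $N_\varepsilon(x)\subset X^\circ$.

Suppose the inclusion is strict. Then the final list differs from the ordering with inversion set $X^\circ$. So two adjacent entries of the list appear in the opposite order in that ordering. Their pair lies in exactly one of the two inversion sets, hence in $X^\circ\setminus N_\varepsilon(x)$. This gives a further allowed move, which is a contradiction.

Thus $N_\varepsilon(x)=X^\circ$, whatever the order of the moves. In the same way, $N_\varphi(y)=Y^\circ$.

By Step 1 and (5), the pair $(x,y)$ passes the test exactly when (4) holds. Condition (4) involves no choices. Proposition 1 and Lemma 2 now give Theorem D. ∎

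### 4.4 Proof of Theorem E

Subwords of dominant words are dominant. By Proposition 1 and Lemma 2, it suffices to prove the following statement.

**Lemma 4.** Let $x$ be a dominant integer word, and let $a\ne b$ be integers. Then $E_{ab}[x]\ne0$ if and only if either $\operatorname{wt}_a(x)<\operatorname{wt}_b(x)$, or the pair $(\min(a,b),\max(a,b))$ is critical for $x$.

*Proof.* All the numbers $\operatorname{wt}_c=\operatorname{wt}_c(x)$ lie in $\{-1,0,1\}$. The following three cases are exhaustive.

*Case 1: $\operatorname{wt}_a<\operatorname{wt}_b$.* The vector $[x]$ has negative weight for $E_{aa}-E_{bb}$. By $\mathfrak{sl}_2$-theory, $E_{ab}[x]\ne0$.

*Case 2: $\operatorname{wt}_a=1$ or $\operatorname{wt}_b=-1$.* The Weyl group preserves $\operatorname{ch}L(x)$. It also preserves the set of positive odd roots, because $+$ precedes $-$. Multiplying $\operatorname{ch}L(x)$ by the Weyl denominator, we see that $[x]$ is antisymmetric in the $+$ positions and in the $-$ positions.

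The same holds for $E_{ab}[x]$, so none of its words has a repeated letter. But each such word would have $\operatorname{wt}_a=2$ or $\operatorname{wt}_b=-2$. Hence $E_{ab}[x]=0$.

*Case 3: $\operatorname{wt}_a=\operatorname{wt}_b=0$.* Call an integer *neutral* if it is a cross or a hole. For neutral $c,d$, write $c\sim d$ if $c=d$ or $E_{cd}[x]=0$. This relation is symmetric by $\mathfrak{sl}_2$-theory, and transitive by the commutation relations. We establish two properties.

(i) *If $c<d$, where $c$ is a cross and $d$ is a hole, then $c\not\sim d$.*

Otherwise $\tau_{cd}[x]=[x]$. Then $[x]$ contains the word obtained from $x$ by replacing $c^+,c^-$ with $d^+,d^-$. The corresponding weight exceeds the highest weight of $L(x)$ by $d-c$ times a positive odd root. This is impossible.

(ii) *If $c<d$ are consecutive neutral integers and are not as in (i), then $c\sim d$.*

We induct on $d-c$, for all dominant words at once. If $d=c+1$, the letters with values $c,d$ form one of the words
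$$\varnothing,\qquad d^+d^-,\qquad d^+c^+c^-d^- .$$
In each case all brackets are matched, so $e_c[x]=0$ by (K).

Now suppose $d>c+1$. Then $c'=c+1$ is not neutral. The letters with values $c,c'$ form one of four words, each with exactly one unmatched bracket. The operator $s_c$ acts on them by
$$c'^+\mapsto c^+,\qquad c'^-\mapsto c^-,\qquad c'^+c^+c^-\mapsto c'^+c^+c'^-,\qquad c^+c^-c'^-\mapsto c'^+c^-c'^- .$$
So $s_cx$ is dominant, and the cross or hole at $c$ has moved to $c'$. By induction, $E_{c'd}[s_cx]=0$. Lemma 3 gives $E_{cd}[x]=0$, which proves (ii).

By symmetry we may now assume $a<b$. If no cross precedes a hole in $[a,b]$, then (ii) gives $a\sim b$. Otherwise, let $c$ be the first cross and $d$ the last hole in $[a,b]$, so that $c<d$. Then $a\sim c$ and $d\sim b$ by (ii), while $c\not\sim d$ by (i). Hence $a\not\sim b$. ∎

**Remark on scope.** Theorem A, Corollary B and Theorem C also cover the orthosymplectic and exceptional superalgebras. There the criterion is a finite computation that takes $\operatorname{ch}L_{\mathfrak l}(\lambda)$ as input. The character-free criteria of Theorems D and E are proved here only for $\mathfrak{gl}(m|n)$.

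## References

- [B] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra gl(m|n)*, J. Amer. Math. Soc. 16 (2003).
- [CM] C.-W. Chen, V. Mazorchuk, *Simple supermodules over Lie superalgebras*, Trans. Amer. Math. Soc. 374 (2021).
- [CMW] S.-J. Cheng, V. Mazorchuk, W. Wang, *Equivalence of blocks for the general linear Lie superalgebra*, Lett. Math. Phys. 103 (2013).
- [CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and sl₂-categorification*, Ann. of Math. 167 (2008).
- [CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, AMS, 2012.
- [D] M. Duflo, *Sur la classification des idéaux primitifs dans l'algèbre enveloppante d'une algèbre de Lie semi-simple*, Ann. of Math. 105 (1977).
- [GK] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007); arXiv:math-ph/0606002.
- [GS] M. Gorelik, V. Serganova, *Snowflake modules and Enright functor for Kac–Moody superalgebras*, arXiv:1906.07074.
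- [J] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977).
- [K1] V. Kac, *Characters of typical representations of classical Lie superalgebras*, Comm. Algebra 5 (1977).
- [K2] V. Kac, *Highest weight representations of conformal current algebras*, in Topological and Geometrical Methods in Field Theory, World Scientific, 1986.
- [KK] V. Kac, D. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979).
- [KL] G. Krause, T. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised edition, AMS, 2000.
- [KM] A. Khomenko, V. Mazorchuk, *On the determinant of Shapovalov form for generalized Verma modules*, J. Algebra 215 (1999).
- [Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [Ku] J. Kujawa, *Crystal structures arising from representations of GL(m|n)*, Represent. Theory 10 (2006); arXiv:math/0311251.
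- [M1] I. Musson, *A classification of primitive ideals in the enveloping algebra of a classical simple Lie superalgebra*, Adv. Math. 91 (1992).
- [M2] I. Musson, *Šapovalov elements and the Jantzen sum formula for contragredient Lie superalgebras*, arXiv:1710.10528.
- [MS] V. Mazorchuk, C. Stroppel, *Categorification of (induced) cell modules and the rough structure of generalised Verma modules*, Adv. Math. 219 (2008); arXiv:math/0702811.
- [OY] Y. Oshima, M. Yamazaki, *Determinant formula for parabolic Verma modules of Lie superalgebras*, J. Algebra 495 (2018).
- [XZ] W. Xiao, A. Zhang, *Jantzen coefficients and simplicity of generalized Verma modules*, arXiv:2004.08755.
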